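\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title[Holonomic solutions to the quantum Painlev\'e equations]{Holonomic solutions to Schr\"odinger equations for the quantum Painlev\'e equations}
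\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all values of the parameters for which the Schr\"odinger equation for a quantum Painlev\'e equation of type II--VI has a nonzero holonomic solution. This happens exactly when $\hbar$ is a positive rational number or the parameters lie on one of an explicit family of hyperplanes. At a generic point of each hyperplane, we compute the dimension of the space of holonomic solutions and prove that all of them are iterated Euler transforms of polynomial solutions.
\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger equations for the quantum Painlev\'e equations are
\begin{equation}\label{eq sch}
\hbar\frac{\partial\Phi}{\partial t}=\widehat H_{\mathrm J}\Phi\qquad(\mathrm{J=II,III,IV,V,VI}),
\end{equation}
where $\hbar\in\C^\times$ and $\widehat H_{\mathrm J}$ is a second order operator in $x$ with parameters $a,b,\ldots$ (see Definition \ref{def H}). For instance,
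\[
\widehat H_{\mathrm{II}}=\frac{\hbar^2}{2}\partial_x^2-\Big(x^2+\frac t2\Big)\hbar\partial_x+ax .
\]
Nagoya \cite{N1} proved that if $a=m\hbar$ with $m\in\Z_{\ge0}$, or if $\mathrm{J=VI}$ and $b+c+d=(m-1)\hbar$, then \eqref{eq sch} has the polynomial solutions
\begin{equation}\label{eq nagoya}
\int_\Gamma\prod_{1\le i<j\le m}(u_i-u_j)^{2\hbar}\prod_{i=1}^m\rho_{\mathrm J}(u_i)(x-u_i)\,du_i .
\end{equation}
The weight $\rho_{\mathrm J}$ is that of the Airy, Bessel, Hermite--Weber, Kummer or Gauss integral.

Several other sufficient conditions for the existence of special solutions are known. In \cite{N2}, affine Weyl group symmetries were realized by fractional calculus, which produced infinitely many hypergeometric solutions; see also \cite{NY}. For $\mathrm{J=VI}$, integrals of this kind go back to Dotsenko and Fateev \cite{DF}. Formula \eqref{eq nagoya} was extended to other isomonodromic systems in \cite{N3} and to several particles in \cite{MB}.

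A second source of solutions is isomonodromy deformation. For $\hbar=1$, the Lax pairs of the classical Painlev\'e equations give solutions of \eqref{eq sch} \cite{S}, \cite{ZZ}. Rumanov \cite{R} constructed $2\times2$ Lax pairs for $\mathrm{J=II}$, $a=0$ and $1/\hbar\in\Z_{>0}$. A related Riemann--Hilbert problem for the $(1,k)$ Virasoro models is studied in \cite{BGS}.

In the present paper we place both kinds of solutions in one class and give a necessary and sufficient condition for their existence. Fix a point $(x_0,t_0)$ at which \eqref{eq sch} is nonsingular. We call a germ of a solution $\Phi$ \emph{holonomic} if it satisfies a nontrivial equation
\[
\sum_{j=0}^r f_j(x,t)\,\partial_x^j\Phi=0,
\]
where the $f_j$ are polynomial in $x$ and holomorphic in $t$ near $t_0$. The least possible $r$ is the \emph{order} of $\Phi$. Let $\cS$ be the vector space of holonomic solutions.

To each equation we attach a set $P\subset\PP^1$ of singular points, multiplicities $\mu_p$ with sum $4$, and differences of exponents $\theta_p$ (see Definition \ref{def local}). For $\mathrm{J=II}$ these are $P=\{\infty\}$, $\mu_\infty=4$ and $\theta_\infty=2+(2a-1)/\hbar$.

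\begin{thm}\label{thm 1}
Let $\mathrm{J=II,III,IV,V}$ or $\mathrm{VI}$, and let $\hbar\neq0$ and the other parameters be arbitrary. Then $\cS\neq0$ if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $\hbar=N/k$ with positive integers $N,k$.
\item[(ii)] There are integers $r\ge1$, $m\ge0$ and $\ep_p\equiv r\pmod 2$ $(p\in P)$ such that
\begin{equation}\label{eq wall}
\sum_{p\in P}\mu_p\ep_p^2=4,\qquad \frac r\hbar+\sum_{p\in P}\ep_p\theta_p=2(m+1).
\end{equation}
\end{enumerate}
There is a nonzero solution of order at most $2N$ in case {\rm(i)}, and of order at most $r$ in case {\rm(ii)}. If {\rm(i)} fails, then $\dim\cS<\infty$.
\end{thm}

The conditions of \cite{N1} are instances of (ii) with $r=1$. The vectors $(\ep_p)$ occurring in (ii) form root systems of type $A_1$, $2A_1$, $A_2$, $A_3$, $D_4$ for $\mathrm{J=II},\ldots,\mathrm{VI}$. The next theorem describes the whole space $\cS$.

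\begin{thm}\label{thm 2}
Suppose that {\rm(ii)} holds and that the parameters are otherwise generic in the sense of Definition \ref{def root}. Then
\[
\dim\cS=r(m+1).
\]
Every element of $\cS$ is obtained from polynomial solutions with $a=m\hbar$ by $\lfloor r/2\rfloor$ successive Euler transformations, together with gauge transformations, analytic continuations and linear combinations.
\end{thm}

For $\mathrm{J=II}$, genericity only means that $\hbar\notin\Q$.

\begin{cor}\label{cor II}
Let $\mathrm{J=II}$ and $\hbar\notin\Q$. If $a=m\hbar-n$ or $a=n+1-(m+2)\hbar$ with $m,n\in\Z_{\ge0}$, then $\dim\cS=(m+1)(2n+1)$. For all other $a$ we have $\cS=0$.
\end{cor}

The idea of generating solutions by Euler transformations is due to \cite{N2}. To our knowledge, the following are new: the necessity in Theorem \ref{thm 1}, the existence for every positive rational $\hbar$ with arbitrary parameters, and the dimension formula and completeness in Theorem \ref{thm 2}. The existence in case (ii) is proved at every point of the hyperplane, resonant points included. We do not compute $\dim\cS$ at nongeneric points.

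For $\mathrm{J=VI}$, the monodromy of a holonomic solution is a representation of the double affine Hecke algebra of type $C^\vee C_1$; see \cite{EOR}. Away from roots of unity, Oblomkov and Stoica \cite{OS} classified its irreducible finite dimensional representations by real roots, using \cite{CB}. The quadratic form below comes from that theory. Monodromy determines the exponents only modulo integers, so it detects neither the sign of $\hbar$ in (i) nor the inequality $m\ge0$ in (ii). We obtain these conditions from a Fuchs relation, and their sufficiency from the Riemann--Roch theorem.

Section 2 studies the local behavior of holonomic solutions and proves necessity. Section 3 constructs solutions from monodromy data and counts them. Section 4 gives the integral formulas.

\section{Local exponents}

In this section, we show that \eqref{eq sch} determines the singularities of the ordinary differential equation satisfied by a holonomic solution. Put
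\[
\ka=1/\hbar,\qquad \lambda=1+\ka a .
\]

\begin{dfn}\label{def H}
The Hamiltonians are given by $\tau\widehat H_{\mathrm J}=\hbar^2A\partial_x^2+\hbar B\partial_x+Cx$, where
\[
\begin{array}{c|c|c|c|c}
\mathrm J&\tau&A&B&C\\ \hline
\mathrm{VI}&t(t-1)&x(x-1)(x-t)&-A\big(\frac{a+b}x+\frac c{x-1}+\frac d{x-t}\big)&a(b+c+d+\hbar)\\
\mathrm V&t&x(x-1)&tx^2-(b+c+t)x+b&-at\\
\mathrm{IV}&1&x&-(x^2+tx+b)&a\\
\mathrm{III}&t&x^2&-(x^2+bx+t)&a\\
\mathrm{II}&2&1&-(2x^2+t)&2a
\end{array}
\]
Thus \eqref{eq sch} reads $D\Phi=0$ with
\[
D=A\partial_x^2+\ka B\partial_x+\ka^2Cx-\ka\tau\partial_t .
\]
A \emph{base point} is a point $(x_0,t_0)$ at which $\tau A\ne0$.
\end{dfn}

\begin{re}
We have dropped from the Hamiltonians of \cite{N1} the terms which depend on $t$ alone. This only multiplies the solutions by a function of $t$. For $\mathrm{J=IV}$ we use the signs of \cite{NY}, for which the weight in \eqref{eq nagoya} is $u^{-b-1}e^{-ut-u^2/2}$. The equation printed in the arXiv version of \cite{N1} is obtained by changing the signs of $t,a,b,\hbar$.
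\end{re}

\begin{dfn}\label{def local}
Let $P$ consist of $\infty$ and the zeros of $A$. Let $\mu_p$ be the multiplicity of the zero $p$, and let $\mu_\infty=4-\deg_x A$. We define
\begin{align*}
\mathrm{VI}:\quad&\theta_0=1+\ka(a+b),\quad\theta_1=1+\ka c,\quad\theta_t=1+\ka(d-1),\\
&\theta_\infty=-1+\ka(a-b-c-d),\\
\mathrm V:\quad&\theta_0=1+\ka b,\quad\theta_1=1+\ka c,\quad\theta_\infty=\ka(2a-b-c-1),\quad Q_\infty=-\ka tx,\\
\mathrm{IV}:\quad&\theta_0=1+\ka b,\quad\theta_\infty=1+\ka(2a-b-1),\quad Q_\infty=\ka(x^2/2+tx),\\
\mathrm{III}:\quad&\theta_0=2+\ka(b-1),\quad\theta_\infty=\ka(2a-b),\quad Q_0=-\ka t/x,\quad Q_\infty=\ka x,\\
\mathrm{II}:\quad&\theta_\infty=2+\ka(2a-1),\quad Q_\infty=\ka(2x^3/3+tx),
\end{align*}
and $Q_p=0$ if $\mu_p=1$. The local coordinate is $z=x-p$, or $z=1/x$ at $\infty$. Put $\sigma_p^-=0$ for finite $p$, $\sigma_\infty^-=-\ka a$, and
\[
\sigma_p^+=\sigma_p^-+\theta_p,\qquad w_p^+=e^{Q_p}z^{\sigma_p^+},\qquad w_p^-=z^{\sigma_p^-}.
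\]
\end{dfn}

In all five cases we have
\begin{gather}
\sum_{p}\mu_p=4,\qquad\sum_p\theta_p=2\lambda-\ka,\label{eq sum}\\
\ka^2C+\tfrac12(\lambda-1)\ka B_{xx}+\tfrac16(\lambda-1)(\lambda-2)A_{xxx}=0.\label{eq C}
\end{gather}

\begin{lem}\label{lem local}
Let $p\in P$ and $\vartheta=z\partial_z$. In the coordinates $(z,t)$,
\[
(w_p^\pm)^{-1}Dw_p^\pm=\frac{\gamma}{z}I^\pm(\vartheta)+R-\ka\tau\partial_t,\qquad
I^\pm(\vartheta)=\begin{cases}\vartheta(\vartheta\pm\theta_p)&(\mu_p=1),\\ \vartheta&(\mu_p\ge2).\end{cases}
\]
Here $\gamma=\gamma_p^\pm(t)$ does not vanish where $\tau\ne0$, and $R$ is a polynomial in $\vartheta$ with holomorphic coefficients. In particular, this operator has holomorphic coefficients when written in $\partial_z,\partial_t$. The coefficient of $\vartheta^2$ has order exactly $\mu_p-2$ in $z$.
\end{lem}

\begin{proof}
For $\mu_p=1$ this is the computation of the indicial equation. At $p=t$, the change of coordinates contributes an additional term $\ka\tau\partial_z$.

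Let $\mu_p\ge2$. For $w=e^S$ we have
\begin{gather*}
w^{-1}Dw=A\partial_x^2+(2AS_x+\ka B)\partial_x+E-\ka\tau\partial_t,\\
E=AS_{xx}+(AS_x+\ka B)S_x+\ka^2Cx-\ka\tau S_t .
\end{gather*}
For $w=w_p^\pm$, the leading term of $2AS_x+\ka B$ is that of $\mp\ka B$, and it gives $\gamma z^{-1}\vartheta$. It remains to see that $E$ is holomorphic at $p$. For $w_p^-$ this is clear at $0$ and follows from \eqref{eq C} at $\infty$. For $w=e^{Q_p}x^s$, the polar part of $E$ is $z^{-1}$ times
\begin{align*}
&-\ka t\big(s-\ka(b+c-a+1)\big)&&(\mathrm V),\\
&\ka\big(s+1-\ka(b-a+1)\big)&&(\mathrm{IV}),\\
&\ka t\big(s-2-\ka(b-1)\big)&&(\mathrm{III},\ p=0),\\
&\ka\big(s-\ka(b-a)\big)&&(\mathrm{III},\ p=\infty),\\
&2\ka\big(s+2+\ka(a-1)\big)&&(\mathrm{II}).
\end{align*}
Each of these vanishes for $w=w_p^+$.
\end{proof}

\begin{dfn}\label{def root}
For $\alpha=(r;(n_p)_{p\in P})\in\Lambda=\Z\times\Z^P$, put $\ep_p=r-2n_p$ and
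\begin{align*}
q(\alpha)&=r^2-\sum_p\mu_pn_p(r-n_p)=\frac14\sum_p\mu_p\ep_p^2,\\
\chi(\alpha)&=r-\sum_p\big(n_p\sigma_p^++(r-n_p)\sigma_p^-\big)\\
&=r\lambda-\sum_pn_p\theta_p=\frac12\Big(r\ka+\sum_p\ep_p\theta_p\Big).
\end{align*}
We call $\alpha$ a \emph{root} if $r\ge1$ and $q(\alpha)\le1$. A root is \emph{real} if $q(\alpha)=1$. Put $\Lambda_0=\{\alpha\in\Lambda\mid\chi(\alpha)\in\Z\}$. The parameters are \emph{generic} for a real root $\alpha$ if $\Lambda_0=\Z\alpha$.
\end{dfn}

Every root satisfies $0\le n_p\le r$. The roots which are not real are the vectors $N\delta$ with $N\ge1$ and $\delta=(2;1,\ldots,1)$, and $\chi(N\delta)=N\ka$. Condition \eqref{eq wall} says that $\alpha$ is a real root with $\chi(\alpha)=m+1$. Hence the criterion of Theorem \ref{thm 1} is
\begin{equation}\label{eq criterion}
\chi(\alpha)\in\Z_{>0}\quad\text{for some root }\alpha .
\end{equation}
In the coordinates $(\lambda,\theta_p)$, genericity removes countably many proper affine subspaces from the hyperplane $\chi(\alpha)=m+1$.

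Let $K$ be the field of germs of meromorphic functions at $t_0$, let $F$ be its algebraic closure, and let $\cR=K(x)[\partial_x]$. Take a finite dimensional subspace $0\ne V_0\subset\cS$. Its annihilator in $\cR$ is generated by a monic operator $L$, whose order we denote by $r$. The commutator $[D,L]$ belongs to $\cR$ and kills $V_0$, so
\begin{equation}\label{eq DL}
[D,L]\in\cR L .
\end{equation}
Therefore $D$ maps solutions of $L$ to solutions of $L$. At a nearby base point where $L$ is holomorphic, these solutions form a free module of rank $r$ over the holomorphic functions of $t$. On this module, $D\Phi=0$ is a nonsingular linear system in $t$. Thus $L$ has a fundamental system consisting of solutions of \eqref{eq sch}, and $\dim V_0\le r$.

\begin{prop}\label{prop ineq}
There is $\alpha=(r;(n_p))\in\Lambda$ such that
\[
\chi(\alpha)-q(\alpha)\in\Z_{\ge0},\qquad q(\alpha)\le\dim_K\End_\cR(\cR/\cR L).
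\]
\end{prop}

For $p\in\PP^1(F)$, consider finite sums of expressions $e^Qz^\sigma f$. Here $Q$ is a finite $F$-linear combination of negative rational powers of $z$, $\sigma\in F$, and $f\in F((z))[\log z]$. By the Hukuhara--Turrittin--Levelt theorem \cite[Chapter 3]{PS}, the solutions of $L$ of this form make up an $r$-dimensional $F$-vector space $\widehat V$, which is the direct sum of its parts $\widehat V_Q$ with fixed $Q$. The derivation $\partial_t$ extends to these expressions, and $D\widehat V\subset\widehat V$ by \eqref{eq DL}. Put $\mathsf N=\partial/\partial(\log z)$.

\begin{lem}\label{lem formal}
\begin{enumerate}
\item If $p\notin P$, then $\widehat V\subset F[[z]]$.
\item If $p\in P$, and $\mu_p\ge2$ or $\theta_p\notin\Z$, then $\widehat V=\widehat V^+\oplus\widehat V^-$ with $\widehat V^\pm\subset w_p^\pm F[[z]]$.
\item If $\mu_p=1$ and $\theta_p\in\Z_{\ge0}$, then $\widehat V\subset w_p^-F[[z]]+w_p^+F[[z]]\log z$. For $\theta_p\in\Z_{<0}$ the same holds with the signs exchanged.
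\end{enumerate}
\end{lem}

\begin{proof}
Since $\widehat V_Q$ is finite dimensional, the exponents of $z$ occurring in it have a least element in each class modulo $\Q$. The operator $D$ cannot lower this exponent.

We first determine $Q$. Write $D=u_2\vartheta^2+u_1\vartheta+u_0-\ka\tau\partial_t$, and put $\mu_p=0$ for $p\notin P$. Suppose that $\widehat V_Q\ne0$ and that $Q$ has a pole of order $s>0$.

If $\mu_p\le1$, the term $u_2(\vartheta Q)^2$ of $e^{-Q}De^Q$ has order $\mu_p-2-2s<0$, and all other coefficients have greater order. This lowers the least exponent, which is impossible.

If $\mu_p\ge2$, the terms $u_2(\vartheta Q)^2$ and $u_1\vartheta Q$ have orders $\mu_p-2-2s$ and $-1-s$. All other coefficients have order greater than $-1-s$. Hence the leading parts of these two terms cancel. This forces $s=\mu_p-1$ and determines the leading coefficient of $Q$, which by Lemma \ref{lem local} is that of $Q_p$. The same argument applies to $e^{-Q_p}De^{Q_p}$ and $Q-Q_p$. The pole of $Q-Q_p$ has order less than $\mu_p-1$, so $Q=Q_p$.

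Thus $Q$ is $0$ or $Q_p$, and $\widehat V_Q$ splits into $D$-stable summands according to the class of the exponent modulo $\Z$. The terms of lowest order of $e^{-Q}De^Q$ define an indicial polynomial $I(\vartheta)$. Its roots are $0,1$ if $\mu_p=0$, and $\sigma_p^\pm$ if $\mu_p=1$. If $\mu_p\ge2$, its only root is $\sigma_p^-$ for $Q=0$ and $\sigma_p^+$ for $Q=Q_p$.

Let $W\ne0$ be a $D$-stable subspace of a summand, with least exponent $\sigma$. If $f(\log z)$ is the coefficient of $e^Qz^\sigma$ in an element of $W$, then $I(\sigma+\mathsf N)f=0$. Hence $\sigma$ is a root of $I$, say of multiplicity $j$, and $\mathsf N^jf=0$. In particular $\sigma$ does not depend on $t$, so $\mathsf N$ commutes with $D$ on $\widehat V$. Then $\mathsf N^jW$ is again $D$-stable, and it is zero or has a larger least exponent. Applying this once for each root in the class proves (2) and (3).

For $p\notin P$ we obtain that the elements of $\widehat V$ have the form $y=f+zg\log z$ with $f,g\in F[[z]]$. If $\mathsf N\widehat V\ne0$, its least exponent is $1$, so $g(0)\ne0$ for some $y$. Then $Dy$ contains the term $A(p)g(0)z^{-1}$, which is impossible. This proves (1).
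\end{proof}

{\bf A proof of Proposition \ref{prop ineq}.}
In case (2) of Lemma \ref{lem formal}, put $n_p=\dim\widehat V^+$. In case (3), put $n_p=\rk\mathsf N$ if $\theta_p\ge0$, and $n_p=r-\rk\mathsf N$ if $\theta_p<0$.

Let $\mathrm{Wr}$ denote the Wronskian with respect to $z$. If $w'/w$ has a pole of order at most $\mu\ge1$ and $f_i,g_i\in F[[z]]$, then
\begin{equation}\label{eq wr}
\mathrm{Wr}(wg_1,\ldots,wg_n,f_1,\ldots,f_{r-n})\in w^nz^{-\mu n(r-n)}F[[z]].
\end{equation}
Indeed, $(wg)^{(i)}=w\sum_{j\le i}v_{ij}g^{(j)}$, where $v_{ij}$ has a pole of order at most $\mu(i-j)$. By the Laplace and Cauchy--Binet expansions, $w^{-n}\mathrm{Wr}$ is an $F[[z]]$-linear combination of the $n\times n$ minors of $(v_{ij})_{0\le i,j<r}$. The sums of two $n$-element subsets of $\{0,\ldots,r-1\}$ differ by at most $n(r-n)$, which gives \eqref{eq wr}.

It follows that in case (2) the Wronskian of a basis of $\widehat V$ lies in
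\begin{equation}\label{eq wr2}
(w_p^+)^{n_p}(w_p^-)^{r-n_p}z^{-\mu_pn_p(r-n_p)}F[[z]].
\end{equation}
This also holds in case (3). Let $\theta_p\ge0$, the other case being symmetric. After division by $w_p^-$, there is a basis consisting of $h_j=z^{\theta_p}g_j$ and $f_j+h_j\log z$ for $1\le j\le n_p$, and of $r-2n_p$ power series. Replace the first two groups by $z^\eta h_j$ and $f_j+h_j(z^\eta-1)/\eta$, with an indeterminate $\eta$. Column operations change the second group into the power series $f_j-h_j/\eta$. Now apply \eqref{eq wr} with $w=z^{\theta_p+\eta}$ and let $\eta\to0$ coefficientwise.

Write $L=\partial_x^r+\ell\,\partial_x^{r-1}+\cdots$. At each point, the exponent of the Wronskian with respect to $x$ is the residue of $-\ell\,dx$. Hence these exponents have sum zero. They lie in $\Z_{\ge0}$ outside $P$. At $\infty$, passing from $z$ to $x$ adds $r(r-1)$. By \eqref{eq wr2},
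\[
0\in\big(r-\chi(\alpha)\big)-\big(r^2-q(\alpha)\big)+r(r-1)+\Z_{\ge0}.
\]
This is the first assertion.

For the second, we use Deligne's Euler--Poincar\'e formula, which holds over $F$; see \cite[Sections 3 and 4]{A}. For a differential module $\mathcal M$ over $F(x)$, it states
\[
\chi_{\mathrm{dR}}(\PP^1,j_{!*}\mathcal M)=2\rk\mathcal M-\sum_p\big(\rk\mathcal M-h_p^0+\mathrm{irr}_p\big).
\]
Here $j_{!*}$ is the minimal extension, $h_p^0$ is the dimension of the space of horizontal sections over $F((z))$, and $\mathrm{irr}_p$ is the irregularity. Let $\mathcal M$ be the tensor product of $F\otimes_K\cR/\cR L$ with its dual. By Lemma \ref{lem formal}, only the points of $P$ contribute, and
\[
h_p^0=n_p^2+(r-n_p)^2,\qquad\mathrm{irr}_p=2(\mu_p-1)n_p(r-n_p).
\]
In case (3), the first number is the dimension of the centralizer of $\mathsf N$, which has square zero. Thus $\chi_{\mathrm{dR}}=2q(\alpha)$. On the other hand, $H^0=F\otimes_K\End_\cR(\cR/\cR L)$, and $H^2$ is dual to $H^0$ because $j_{!*}\mathcal M$ is self-dual. Therefore $2q(\alpha)\le2\dim H^0$.\qed

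\medskip

{\bf A proof of the necessity in Theorem \ref{thm 1}.}
Choose a nonzero holonomic solution whose order $r$ is minimal over all base points, and let $L$ generate its annihilator. After moving the base point, we have a fundamental system $\boldsymbol\Phi=(\Phi_1,\ldots,\Phi_r)$ of $L$ with $D\boldsymbol\Phi=0$.

The algebra $\End_\cR(\cR/\cR L)$ is identified, as a $K$-vector space, with the set of $G\in\mathrm{Mat}_r(K)$ such that $\boldsymbol\Phi G=R\boldsymbol\Phi$ for some $R\in\cR$. We may take $R$ of order less than $r$. Applying $D$ gives
\[
-\ka\tau\,\boldsymbol\Phi\,\frac{dG}{dt}=[D,R]\boldsymbol\Phi .
\]
So this space of matrices is stable under $d/dt$. Its basis in reduced echelon form therefore consists of constant matrices.

Suppose that its dimension exceeds $1$. Then it contains a constant nonscalar matrix $G$. If $Gv=\xi v$ with $0\ne v\in\C^r$, then $\boldsymbol\Phi v$ is a nonzero solution of \eqref{eq sch} killed by $R-\xi\ne0$. This contradicts the minimality of $r$.

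Hence the vector $\alpha$ of Proposition \ref{prop ineq} is a root. If it is real, then $\chi(\alpha)\in\Z_{\ge1}$. Otherwise $\chi(\alpha)=N\ka$ is nonzero and lies in $\Z_{\ge0}$. In both cases \eqref{eq criterion} holds.\qed

\begin{cor}\label{cor upper}
If $\hbar\notin\Q_{>0}$, then $\dim\cS<\infty$. Under the assumptions of Theorem \ref{thm 2}, we have $\dim\cS\le r(m+1)$.
\end{cor}

\begin{proof}
By Proposition \ref{prop ineq}, it suffices to bound the first entry $r'$ of the vectors $\alpha'\in\Lambda_0$ with $q(\alpha')\le\chi(\alpha')$.

If $\ka<0$, we use
\[
\frac14\sum_p\mu_p(\ep_p')^2-\frac12\operatorname{Re}\sum_p\ep'_p\theta_p\le\frac{r'\ka}2,
\]
whose left side is bounded below. If $\ka\notin\Q$, then $\Lambda_0$ contains no nonzero multiple of $\delta$. So $q$ is positive definite on $\Lambda_0\otimes\mathbb R$, and there are only finitely many $\alpha'$.

If $\Lambda_0=\Z\alpha$, then $\alpha'=j\alpha$ with $j^2\le j(m+1)$. Hence $r'\le r(m+1)$.
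\end{proof}

\section{Relation to isomonodromy deformations}

In this section, we construct solutions as sections of an isomonodromic family of vector bundles. We fix a root $\alpha=(r;(n_p))$ with $\chi(\alpha)\in\Z$.

\subsection{Monodromy data}
Given a decomposition of $\C^r$ into two blocks, let $\cU$ and $\cL$ be the groups of upper and lower block unitriangular matrices. For $p\in P$ we use blocks of sizes $n_p$, $r-n_p$, and put
\[
W_p=\diag(w_p^+1_{n_p},\,w_p^-1_{r-n_p}),\qquad h_p=\diag(e^{2\pi i\sigma_p^+}1_{n_p},\,e^{2\pi i\sigma_p^-}1_{r-n_p}).
\]
Let $\cC_p$ be the set of matrices conjugate to an element of $h_p\cU$ if $\mu_p=1$, and to an element of $h_p(\cU\cL)^{\mu_p-1}$ if $\mu_p\ge2$. Exchanging $\cU$ and $\cL$ does not change $\cC_p$. This is seen by transposition in the first case and by a cyclic shift in the second.

\begin{prop}\label{prop monodromy}
There are $M_p\in\cC_p$ $(p\in P)$ whose product, in any prescribed order, is $1$.
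\end{prop}

For $\mathrm{J=VI}$ this is a case of the problem treated in \cite{CB}. Stokes relations with blocks of equal size appear in \cite{BCR}, and products of six block unitriangular matrices are studied in \cite{U}. We give a direct proof for all five types.

\begin{proof}
Sets stable under conjugation commute with each other, so the order is irrelevant. The condition $\chi(\alpha)\in\Z$ gives $\prod_p\det h_p=1$.

In this proof, the two blocks are spanned by the odd-numbered and the even-numbered standard basis vectors. Let $P'=\{p\in P\mid|\ep_p|\le1\}$. For $p\in P'$, the block sizes are $n_p$ and $r-n_p$ in some order, so $h_p$ and $\cC_p$ can be defined with these blocks. Put $h=\prod_{p\in P'}h_p$ and $\mu=\sum_{p\in P'}\mu_p$. We claim that
\begin{equation}\label{eq unfold}
h(\cU\cL)^{\mu-1}\subset\prod_{p\in P'}\cC_p .
\end{equation}
We use induction on the number of points, the case of one point being clear. Split the points into two nonempty sets, with $h=h'h''$ and $\mu=\mu'+\mu''$. The left side of \eqref{eq unfold} is
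\[
\big(h'(\cU\cL)^{\mu'-1}\cU\big)\big(\cL(\cU\cL)^{\mu''-1}h''\big).
\]
An element of the first factor lies in $h'\cU$ if $\mu'=1$. If $\mu'\ge2$, a cyclic shift conjugates it into $h'(\cU\cL)^{\mu'-1}$. The second factor is treated in the same way. This proves \eqref{eq unfold}.

Let $T_1$ be the group of diagonal matrices with blocks $\diag(y_j,y_j^{-1})$ at the pairs of positions $(1,2),(3,4),\ldots$, and with $1$ at any unpaired position. Define $T_2$ likewise with the pairs $(2,3),(4,5),\ldots$. The identity
\[
\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix}=
\begin{pmatrix}1&y-1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&y^{-1}-1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-y&1\end{pmatrix}
\]
and its transpose show that $T_1,T_2\subset(\cU\cL)^2\cap(\cL\cU)^2$.

Suppose that $P'=P$. Then $h^{-1}$ is diagonal of determinant $1$, so it lies in $T_1T_2$. Since $T_2$ normalizes $\cU$ and $\cL$,
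\[
T_1T_2\subset\cU\cL\,T_2\,\cU\cL\subset\cU\cL(\cL\cU\cL\cU)\cU\cL=(\cU\cL)^3 .
\]
Thus $1\in h(\cU\cL)^3$, and \eqref{eq unfold} finishes the proof in this case.

Otherwise $r=2N$, and $P\setminus P'$ is a single point $p_0$ with $\mu_{p_0}=1$ and $n_{p_0}=N\pm1$. Let $\nu$ and $\nu'$ be the eigenvalues of $h_{p_0}^{-1}$ on its blocks of sizes $N+1$ and $N-1$. Choose $\Delta\in T_1$ so that $h\Delta=\diag(y_1,\ldots,y_{2N})$ satisfies
\[
y_1=\nu,\qquad y_{2j}y_{2j+1}=\nu\nu'\quad(1\le j<N).
\]
The determinant condition gives $y_{2N}=\nu$. Take $X_+\in\cU$ and $X_-\in\cL$ whose off-diagonal entries lie in the pairs $(2j,2j+1)$. The $2\times2$ blocks of $M=X_+h\Delta X_-$ have determinant $\nu\nu'$, and their traces can be chosen freely. Choose each trace to be $\nu+\nu'$.

If $\nu\ne\nu'$, then $M$ is conjugate to $h_{p_0}^{-1}$. If $\nu=\nu'$, then $(M-\nu)^2=0$ and $\rk(M-\nu)\le N-1$. In both cases $M^{-1}\in\cC_{p_0}$. Since $M\in h(\cU\cL)^2$, we conclude by \eqref{eq unfold}.
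\end{proof}

\subsection{Construction of solutions}
Let $T$ be a small disc about $t_0$. The matrices $M_p$ define a flat vector bundle on $X=\{(x,t)\in\PP^1\times T\mid x\notin P\}$. We regard its holomorphic sections as multivalued row vectors $\Psi$ with monodromy $\Psi\mapsto\Psi M_p$. Near each $p$ we choose an invertible multivalued matrix $Y_p(z,t)$ with the same monodromy, as follows.

If $\mu_p=1$, take
\[
Y_p=W_p\,(1+G\log z)\,C_p
\]
with constant matrices $G$ and $C_p$. Here $G=0$ if $\theta_p\notin\Z$, $1+G\in\cU$ if $\theta_p\in\Z_{\ge0}$, and $1+G\in\cL$ if $\theta_p\in\Z_{<0}$.

If $\mu_p\ge2$, we use the Birkhoff--Malgrange--Sibuya theorem that every collection of Stokes matrices is realized by a meromorphic system \cite[Chapters 8 and 9]{PS}. Since $M_p\in\cC_p$, it gives an invertible matrix $Y(z)$ with monodromy $M_p$, such that $Y'Y^{-1}$ is meromorphic at $0$ and
\begin{equation}\label{eq sector}
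Y=F_jW_p(z,t_0)C_{p,j}\quad\text{on }\Sigma_j\qquad(j\in\Z).
\end{equation}
The sectors $\Sigma_j$ have opening greater than $\pi/(\mu_p-1)$ and cover the universal covering of the punctured disc. The $F_j$ are asymptotic to one element of $GL_r(\C[[z]])$. The $C_{p,j}$ are constant, and the Stokes matrices $C_{p,j}C_{p,j+1}^{-1}$ lie alternately in $\cU$ and $\cL$.

The function $Q_p^{-1/(\mu_p-1)}$ is a local coordinate depending holomorphically on $t$. Hence there is a holomorphic family of local coordinates $\xi(z,t)$ with $\xi(z,t_0)=z$ and $Q_p(\xi,t_0)=Q_p(z,t)$. Put $Y_p(z,t)=Y(\xi(z,t))$. On slightly smaller sectors, $Y_p$ has the form \eqref{eq sector} with $W_p(z,t)$ in place of $W_p(z,t_0)$. The new matrices $F_j^{\pm1}$ and each of their derivatives in $z,t$ are bounded.

We extend the flat bundle to a holomorphic vector bundle $\cE$ on $\PP^1\times T$ by declaring its sections near $x=p$ to be the vectors $fY_p$ with $f$ a holomorphic row vector. The operator $\partial_x$ is a meromorphic connection on each restriction $\cE_t$ to $\PP^1\times\{t\}$.

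\begin{lem}\label{lem preserve}
The operator $D$, applied componentwise, maps local sections of $\cE$ to local sections of $\cE$.
\end{lem}

\begin{proof}
Since $D$ has single valued coefficients, it preserves the monodromy. It remains to check the condition at $p\in P$.

If $\mu_p\ge2$, then $D(fY_p)Y_p^{-1}$ is single valued, and it is bounded on each sector by Lemma \ref{lem local}. So it is holomorphic. If $\mu_p=1$ and $G=0$, the claim is immediate from the same lemma.

Let $\mu_p=1$ and $\theta_p\in\Z_{\ge0}$. Then
\[
fY_pC_p^{-1}=\big(w_p^+f_1,\ w_p^-f_2+w_p^+f_1G_{12}\log z\big),
\]
where $G_{12}$ is the upper right block of $G$. Lemma \ref{lem local} gives
\[
D(w_p^+f_1\log z)=D(w_p^+f_1)\log z+w_p^+\big(\gamma\theta_pz^{-1}f_1+\text{holomorphic}\big).
\]
The last term is $w_p^-$ times a holomorphic vector, both for $\theta_p\ge1$ and for $\theta_p=0$. The case $\theta_p\in\Z_{<0}$ is symmetric.
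\end{proof}

\begin{thm}\label{thm RH}
After shrinking $T$, there are global sections $\Psi_1,\ldots,\Psi_s$ of $\cE$, with $s\ge\chi(\alpha)$, which satisfy $D\Psi_i=0$ and restrict to a basis of $H^0(\PP^1,\cE_t)$ for generic $t$. Their components are holonomic solutions of order at most $r$.
\end{thm}

\begin{proof}
The determinant of $Y_p$ is $\det W_p$ times a holomorphic unit. Applying the residue theorem to the logarithmic derivative of the determinant of a rational frame of $\cE_t$, we get
\[
\deg\cE_t=-\sum_p\big(n_p\sigma_p^++(r-n_p)\sigma_p^-\big).
\]
By the Riemann--Roch theorem, $\dim H^0(\cE_t)\ge r+\deg\cE_t=\chi(\alpha)$.

Let $\pi:\PP^1\times T\to T$ be the projection. By Grauert's theorems \cite[Chapter 10]{GR}, $\pi_*\cE$ is coherent and its fiber at a generic $t$ is $H^0(\cE_t)$. It has no torsion, so it is free near $t_0$, of some rank $s\ge\chi(\alpha)$. By Lemma \ref{lem preserve}, $D$ acts on it, and
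\[
D(\phi(t)\Psi)=\phi\,D\Psi-\ka\tau\phi'\,\Psi .
\]
In a basis, $D\Psi=0$ is thus a nonsingular linear system of rank $s$ in $t$. Let $\Psi_1,\ldots,\Psi_s$ be a fundamental system.

The $r+1$ meromorphic sections $\Psi_i,\partial_x\Psi_i,\ldots,\partial_x^r\Psi_i$ of $\cE$ are linearly dependent over the meromorphic functions on $\PP^1\times T$. Such functions belong to $K(x)$, which proves the last assertion.
\end{proof}

If \eqref{eq criterion} holds, then Proposition \ref{prop monodromy} and Theorem \ref{thm RH} give a nonzero element of $\cS$ of order at most $r$. For $\hbar=N/k$ we take $\alpha=N\delta$, and obtain at least $k$ independent vector solutions of length $2N$. Together with section 2, this completes the proof of Theorem \ref{thm 1}.

\begin{prop}\label{prop dim}
Let $\alpha$ be a real root with $\chi(\alpha)=m+1\geq1$ and $\Lambda_0=\Z\alpha$. Then $(\cE_t,\partial_x)$ is irreducible over $\C(x)$ for every $t$, we have $s=m+1$, and the components of $\Psi_1,\ldots,\Psi_{m+1}$ form a basis of $\cS$. In particular, $\dim\cS=r(m+1)$.
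\end{prop}

\begin{proof}
The formal composition factors of $\cE_t$ at $p$ have rank one and are of type $w_p^+$ or $w_p^-$. Suppose that a submodule of rank $r'$ has $n_p'$ factors of type $w_p^+$ and $r'-n'_p$ of type $w_p^-$. The residue theorem for its determinant gives $\chi(r';(n'_p))\in\Z$. Hence $r'$ is a multiple of $r$, which proves irreducibility.

Suppose that $\sum_i\Psi_iv_i=0$ with $v_i\in\C^r$, and fix a generic $t$. The differential Galois group of $\cE_t$ acts irreducibly on $\C^r$, and $\sum_i\Psi_igv_i=0$ for each of its elements $g$. By Burnside's theorem, the same relation holds for every matrix $g$. Taking $g$ of rank one, we get $\sum_il(v_i)\Psi_i=0$ for every linear form $l$. Hence all $v_i$ vanish.

So the $rs$ components are linearly independent, and $s\ge m+1$. The proposition now follows from Corollary \ref{cor upper}.
\end{proof}

\section{Integral formula}

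In this section, we show that the solutions of Proposition \ref{prop dim} are iterated integrals of polynomial solutions. The transformations are those of \cite{N2}, \cite{NY}, and the induction on $r$ is modeled on Katz's algorithm \cite{K}. We use $(\lambda,\theta_p)$, subject to \eqref{eq sum}, as parameters. A tilde refers to the equation of the same type with transformed parameters and the same $\hbar$.

\subsection{Gauge and Euler transformations}
Put $g_p=w_p^+$ for finite $p$, and $g_\infty=e^{Q_\infty}$. Let $(\zeta,\zeta')=(1,1)$ if $\mu_p=1$, and otherwise take
\[
\begin{array}{c|ccccc}
(\mathrm J,p)&(\mathrm V,\infty)&(\mathrm{IV},\infty)&(\mathrm{III},0)&(\mathrm{III},\infty)&(\mathrm{II},\infty)\\ \hline
(\zeta,\zeta')&(1,-1)&(i,i)&(1,-1)&(-1,-1)&(-1,1)
\end{array}
\]
Substitute $w=g_p$ in the formula for $w^{-1}Dw$ in the proof of Lemma \ref{lem local}. We find that, for a suitable nonvanishing function $\phi(t)$, the \emph{gauge transformation}
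\begin{equation}\label{eq gauge}
\Phi(x,t)=\phi(t)\,g_p(x,t)\,\widetilde\Phi(\zeta x,\zeta't)
\end{equation}
identifies $\cS$ with $\widetilde\cS$. The new parameters are $\tilde\lambda=\lambda-\theta_p$ and $\tilde\theta_p=-\theta_p$, and the other $\theta$'s are unchanged. The corresponding involution of $\Lambda$ is $s_p:n_p\mapsto r-n_p$. It satisfies $q\circ s_p=q$ and $\tilde\chi\circ s_p=\chi$.

We call a function \emph{admissible at} $p\in P$ in the following two cases.
\begin{itemize}
\item The point $p$ is finite, $\mu_p=1$, and the function is $z^\sigma f(z,t)$ with $f$ holomorphic and $\sigma\notin\Z$.
\item We have $\mu_p\ge2$, and on an open sector at $p$ the function is holomorphic and is $O(z^j)$ for every $j$, uniformly for $t$ near $t_0$.
\end{itemize}
For an admissible function, the \emph{Euler transformation} is the integral along the ray
\[
\mathcal I^\nu\Phi(x,t)=\frac1{\Gamma(\nu)}\int_p^x(x-y)^{\nu-1}\Phi(y,t)\,dy,
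\]
continued analytically in the exponents. In the first case it acts termwise by
\[
z^\sigma\mapsto\frac{\Gamma(\sigma+1)}{\Gamma(\sigma+\nu+1)}z^{\sigma+\nu}.
\]
The result is again admissible, provided in the first case that $\sigma+\nu\notin\Z$. It then satisfies $\mathcal I^{-\nu}\mathcal I^\nu\Phi=\Phi$. We also have the standard rules
\begin{equation}\label{eq rules}
\mathcal I^\nu\partial_x=\partial_x\mathcal I^\nu=\mathcal I^{\nu-1},\quad
\mathcal I^\nu\partial_t=\partial_t\mathcal I^\nu,\quad
\mathcal I^\nu x=x\mathcal I^\nu-\nu\mathcal I^{\nu+1}.
\end{equation}

\begin{lem}\label{lem euler}
If $\Phi$ is an admissible holonomic solution, then $\mathcal I^{-\lambda}\Phi$ is, up to a nonvanishing factor depending only on $t$, a holonomic solution with parameters
\[
\tilde\lambda=-\lambda,\qquad\tilde\theta_p=\theta_p-\mu_p\lambda\quad(p\in P).
\]
\end{lem}

\begin{proof}
Move $\mathcal I^{-\lambda}$ through $D$ using \eqref{eq rules}. The coefficient of $\mathcal I^{1-\lambda}$ is $\lambda$ times the left side of \eqref{eq C}, so it vanishes. We obtain
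\[
\mathcal I^{-\lambda}D=\Big(D+\lambda A_x\partial_x+\lambda\ka B_x+\tfrac12\lambda(\lambda-1)A_{xx}\Big)\mathcal I^{-\lambda}.
\]
Replacing $\ka B$ by $\ka B+\lambda A_x$ changes $\theta_p$ to $\theta_p-\mu_p\lambda$ at each finite $p$. The new coefficient of $x$ satisfies \eqref{eq C} with the new $B$ and with $-\lambda$ in place of $\lambda$. So the operator in parentheses is $\widetilde D$ plus a function of $t$, and \eqref{eq sum} gives $\tilde\theta_\infty$.

Suppose that $L\Phi=0$, where $L\neq0$ has coefficients polynomial in $x$. For large $j$, the operator $\partial_x^jL$ is a polynomial in $\partial_x$ and $x\partial_x$. Since $\mathcal I^{-\lambda}x\partial_x=(x\partial_x+\lambda)\mathcal I^{-\lambda}$, the function $\mathcal I^{-\lambda}\Phi$ is holonomic.
\end{proof}

The corresponding involution of $\Lambda$ is $s_*:r\mapsto\sum_p\mu_pn_p-r$, with the $n_p$ fixed. Again $q\circ s_*=q$ and $\tilde\chi\circ s_*=\chi$. The next lemma shows that no solution is missed by these transformations.

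\begin{lem}\label{lem span}
In the situation of Proposition \ref{prop dim}, let $r\ge2$. Then $\cS$ is spanned by solutions which, after analytic continuation in $x$, are admissible at some $p\in P$. If $\mu_p=1$, their exponent is $\theta_p$.
\end{lem}

\begin{proof}
The numbers $\theta_p$ and $\lambda-\theta_p$ are values of $\chi$ at nonzero vectors with first entry $0$ or $1$. Since $\Lambda_0=\Z\alpha$ and $r\ge2$,
\begin{equation}\label{eq nonres}
\theta_p\notin\Z,\qquad\theta_p-\lambda\notin\Z .
\end{equation}
For finite $p$ with $\mu_p=1$, put $V_p^+=C_p^{-1}(\C^{n_p}\oplus0)$. For $\mu_p\ge2$, put $V^+_{p,j}=C_{p,j}^{-1}(\C^{n_p}\oplus0)$. Each $\Sigma_j$ contains a sector on which $e^{Q_p}$ decays exponentially. So if $v$ belongs to one of these subspaces, then every $\Psi_iv$ is admissible at $p$. Let $V^+$ be the span of these subspaces and of their images under monodromy. By Proposition \ref{prop dim}, it suffices to prove $V^+=\C^r$.

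By Ramis's density theorem \cite[Chapter 8]{PS}, the differential Galois group of $\cE_{t_0}$ is the Zariski closure of the group generated by the monodromy, the exponential tori and the Stokes automorphisms. If $g$ lies in the exponential torus of $\Sigma_j$, then the image of $g-1$ lies in $V_{p,j}^+$. If $g=C_{p,j+1}^{-1}C_{p,j}$ is a Stokes automorphism, upper or lower, then the image of $g-1$ lies in $V_{p,j}^++V_{p,j+1}^+$. Hence $V^+$ is invariant under the Galois group.

For a root with $r\ge2$, at most one $n_p$ vanishes, and only at a point with $\mu_p=1$. Hence $V^+\ne0$, and irreducibility gives $V^+=\C^r$.
\end{proof}

{\bf A proof of Theorem \ref{thm 2}.}
The dimension was found in Proposition \ref{prop dim}. We prove the second assertion by induction on $r$, for all base points at once. The maps $s_p$ and $s_*$ preserve genericity and the value $m+1$ of $\chi$. By \eqref{eq gauge}, we may assume that $\ep_p\ge0$ for all $p$.

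If $r=1$, then all $n_p$ vanish and $\lambda=m+1$, that is, $a=m\hbar$. The global sections of $\cE_t$ are the polynomials of degree at most $m$. So $\cS$ consists of the polynomial solutions.

Let $r\ge2$, and let $\Phi$ be one of the solutions of Lemma \ref{lem span}. By \eqref{eq nonres} and Lemma \ref{lem euler},
\begin{equation}\label{eq integral}
\Phi(x,t)=\frac{\phi(t)}{\Gamma(\lambda)}\int_p^x(x-y)^{\lambda-1}\,\widetilde\Phi(y,t)\,dy,
\end{equation}
where $\widetilde\Phi$ is a holonomic solution of the equation belonging to $s_*\alpha$. The first entry of $s_*\alpha$ is
\[
r-\frac12\sum_p\mu_p\ep_p=\begin{cases}r-2&(r\text{ odd}),\\ r-1&(r\text{ even}).\end{cases}
\]
In both cases $\lfloor r/2\rfloor$ decreases by one, and the induction hypothesis applies to $\widetilde\Phi$.\qed

\begin{re}
For generic parameters in their domain of convergence, the integrals \eqref{eq nagoya} span the polynomial solutions with $a=m\hbar$. Indeed, take two paths with disjoint interiors which give independent classical solutions $\phi_1,\phi_2$ for $m=1$. Place $j$ ordered variables on the first path and $m-j$ on the second. Keep the exponents of $\rho_{\mathrm J}$ fixed and let $\hbar\to0$. The integrals tend to $\phi_1^j\phi_2^{m-j}/(j!\,(m-j)!)$ $(0\le j\le m)$, which are linearly independent polynomials in $x$.
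\end{re}

\subsection{The case of $\mathrm{J=II}$}\leavevmode

{\bf A proof of Corollary \ref{cor II}.}
The real roots are $(2n+1;n)$ and $(2n+1;n+1)$ with $n\ge0$. The values of $\chi$ on them are $\lambda+n\ka$ and $(n+1)\ka-\lambda$. Setting these equal to $m+1$ gives the two stated values of $a$. Since $\ka\notin\Q$, the sublattice $\Lambda_0\subset\Z^2$ contains no nonzero multiple of $\delta$, so it has rank at most one. Real roots are primitive vectors, so genericity is automatic. The corollary follows from Theorems \ref{thm 1} and \ref{thm 2}.\qed

\medskip

Let $\hbar\notin\Q$, and write $\cS_{m,n}$ for the space $\cS$ with $a=m\hbar-n$. For $\mathrm{J=II}$ the factors $\phi(t)$ are constant. By \eqref{eq gauge} and \eqref{eq integral}, the space $\cS_{m,n}$ with $n\ge1$ is spanned by the integrals
\[
\int_\infty^x(x-y)^{m-n/\hbar}\exp\Big(\frac1\hbar\Big(\frac23y^3+ty\Big)\Big)\Phi(-y,t)\,dy\qquad(\Phi\in\cS_{m,n-1}),
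\]
regularized at $y=x$ and taken along directions in which the integrand decays rapidly.

For $a=0$ and $\hbar=2/\beta$, equation \eqref{eq sch} is a rescaling of the Fokker--Planck equation for the Tracy--Widom $\beta$ distribution considered in \cite{R}. If $\beta$ is irrational, then its only holonomic solutions are the constants, by Corollary \ref{cor II}. For such $\beta$, no nonconstant solution is a component of a solution of a Lax pair which is rational in $x$, whatever the size of the matrices.

\begin{thebibliography}{99}

\bibitem{A} D.~Arinkin, Fourier transform and middle convolution for irregular $\mathcal D$-modules, arXiv:0808.0699.

\bibitem{BGS} M.~Bershtein, A.~Grigorev and A.~Shchechkin, $(1,k)$ CFT and RH problem with the $c=-2$ case, arXiv:2607.18120.

\bibitem{BCR} M.~Bertola, M.~Cafasso and V.~Roubtsov, Noncommutative Painlev\'e equations and systems of Calogero type, {\em Comm. Math. Phys.} {\bf 363} (2018), arXiv:1710.00736.

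\bibitem{CB} W.~Crawley-Boevey, Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity, {\em Publ. Math. IH\'ES} {\bf 100} (2004), 171--207.

\bibitem{DF} Vl.~S.~Dotsenko and V.~A.~Fateev, Conformal algebra and multipoint correlation functions in 2D statistical models, {\em Nucl. Phys. B} {\bf 240} (1984), 312--348.

\bibitem{EOR} P.~Etingof, A.~Oblomkov and E.~Rains, Generalized double affine Hecke algebras of rank 1 and quantized del Pezzo surfaces, {\em Adv. Math.} {\bf 212} (2007), 749--796.

\bibitem{GR} H.~Grauert and R.~Remmert, {\em Coherent analytic sheaves}, Springer (1984).

\bibitem{K} N.~M.~Katz, {\em Rigid local systems}, Ann. of Math. Studies {\bf 139}, Princeton University Press (1996).

\bibitem{MB} F.~Mobasheramini and M.~Bertola, Quantization of Calogero--Painlev\'e system and multi-particle quantum Painlev\'e equations II--VI, {\em SIGMA} {\bf 17} (2021), 081.

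\bibitem{N1} H.~Nagoya, Hypergeometric solutions to Schr\"odinger equations for the quantum Painlev\'e equations, {\em J. Math. Phys.} {\bf 52} (2011), 083509, arXiv:1109.1645.

\bibitem{N2} H.~Nagoya, Realizations of affine Weyl group symmetries on the quantum Painlev\'e equations by fractional calculus, {\em Lett. Math. Phys.} {\bf 102} (2012), 297--321.

\bibitem{N3} H.~Nagoya, Integral formulas for quantum isomonodromic systems, arXiv:1203.2009.

\bibitem{NY} H.~Nagoya and Y.~Yamada, Symmetries of quantum Lax equations for the Painlev\'e equations, {\em Ann. Henri Poincar\'e} {\bf 15} (2014), arXiv:1206.5963.

\bibitem{OS} A.~Oblomkov and E.~Stoica, Finite dimensional representations of the double affine Hecke algebra of rank 1, {\em J. Pure Appl. Algebra} {\bf 213} (2009), 766--771.

\bibitem{PS} M.~van der Put and M.~F.~Singer, {\em Galois theory of linear differential equations}, Springer (2003).

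\bibitem{R} I.~Rumanov, Classical integrability for beta-ensembles and general Fokker--Planck equations, {\em J. Math. Phys.} {\bf 56} (2015), arXiv:1306.2117.

\bibitem{S} B.~I.~Suleimanov, The Hamiltonian structure of Painlev\'e equations and the method of isomonodromic deformations, {\em Differential Equations} {\bf 30} (1994), 726--732.

\bibitem{U} J.~Urschel, Representing the special linear group with block unitriangular matrices, arXiv:2305.00485.

\bibitem{ZZ} A.~Zabrodin and A.~Zotov, Quantum Painlev\'e--Calogero correspondence, {\em J. Math. Phys.} {\bf 53} (2012), 073507.

\end{thebibliography}
\end{document}
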